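\documentclass[12pt,english]{article}
\usepackage[round]{natbib}
\usepackage{babel}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{setspace}

\newtheorem{proposition}{Proposition}
\newtheorem*{theorem*}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newcommand{\E}{\mathbb{E}}

\begin{document}

\title{The cost of agreeing in few messages}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\onehalfspacing

\begin{abstract}
Two Bayesian agents with a common prior want their posterior probabilities of an event to be within $\varepsilon$ of each other. \cite{aaronson2005} showed that $O(\varepsilon^{-2})$ bits, spread over as many messages, are enough, and he left open whether more than $O(\log(1/\varepsilon))$ bits are ever needed. We show that, for any fixed number of messages greater than one, the cost of agreement is polynomial in $1/\varepsilon$. There are priors under which every protocol with $r$ messages and constant success probability needs $\Omega(\varepsilon^{-1/(4r+8)})$ bits, while two messages with $O(\varepsilon^{-3}\log(1/\varepsilon))$ bits suffice under every prior. The lower bound also covers growing $r$: agreement with polylogarithmically many bits requires $\Omega(\log(1/\varepsilon)/\log\log(1/\varepsilon))$ messages. The cost of agreement with unrestricted interaction remains open.

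\bigskip

JEL CLASSIFICATION: C70, D82, D83
\end{abstract}

\newpage

\section{Introduction}

The subject of this paper is the amount of communication that consensus requires. Two agents have a common prior, and each observes a private signal. They send messages according to a protocol, which may be tailored to the prior, and update by Bayes' rule. How much must they say before their probabilities of a given event are likely to be within $\varepsilon$? And how often must they take turns?

\cite{geanakoplos1982} proved that repeatedly announcing posteriors ends in agreement when the state space is finite. \cite{aaronson2005} made the question quantitative. He showed that $O(1/(\delta\varepsilon^2))$ messages of two bits each give agreement within $\varepsilon$ with probability $1-\delta$, however large the state space is. In the other direction, he showed that $\Omega(\log(1/\varepsilon))$ bits can be necessary. This is just the cost of writing down a number to precision $\varepsilon$, and he asked whether there is a polynomial lower bound. For a single event and constant success probability, we know of no better lower bound, even when the number of messages is limited to two.

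Our goal is to answer this question for dialogues with a limited number of messages, and we obtain three results. First, for every $r$ we construct priors under which any protocol with $r$ messages needs $\Omega(\varepsilon^{-1/(4r+8)})$ bits. The bound holds for every constant success probability and allows arbitrary randomization. Second, we show that two messages of polynomial length always suffice. Hence, for every fixed $r\geq2$, the worst-case cost lies between two powers of $1/\varepsilon$. Finally, the lower bound gives a tradeoff between bits and turns. If the logarithmic bound is the true cost of agreement, then optimal protocols must change speaker at least once every $O(\log\log(1/\varepsilon))$ bits on average.

The result falls short of a full answer to Aaronson's question. It says nothing about protocols with more than about $\log(1/\varepsilon)$ messages.

The difficulty in proving a lower bound is that the agents need not learn anything in particular. They may leave information hidden, lie with some probability, or report in advance how they would react to many possible messages. We deal with all such strategies at once by measuring only how much the dialogue concentrates beliefs. We build a prior with several levels, owned in turn by the two agents. Agreement at one level forces its owner to make a sharp disclosure, and any sharp disclosure creates a new, smaller disagreement at the next level. Each message can dispose of only one level.

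Section \ref{sec:example} illustrates this mechanism. Section \ref{sec:model} sets out the model, and Section \ref{sec:results} contains the results with their proofs. Section \ref{sec:discussion} reviews earlier work and the limits of the argument.

\section{Example}\label{sec:example}

This section is motivation only. Alice and Bob want to estimate a sign $\theta\in\{-1,1\}$. Alice observes a uniformly random element $u$ of a very large finite set $U$.

Suppose first that Bob holds an independent random sign for each element of $U$, and that $\theta$ is his sign at $u$. If Alice announces $u$, Bob's expectation of $\theta$ jumps to $\pm1$, and he has to reply. But if she only announces that $u$ lies in a set $A$, his expectation is an average of $|A|$ random signs. As long as $A$ is large, Alice can speak without disturbing Bob.

Now give Bob a different signal. He holds a list with groups numbered $0,\dots,m-1$. Group $g$ has $2^g$ entries. Each entry $e$ consists of a random element $u_e\in U$ and a random sign $\sigma_e$, and it has weight $\omega_e=2^{-g}/m$. With probability $1-\lambda$, the list, $u$ and $\theta$ are independent and $\theta$ is fair. With the small probability $\lambda$, an entry $e$ is drawn according to the weights, and $(u,\theta)=(u_e,\sigma_e)$. If Alice announces that $u$ lies in a set $A$ containing a fraction $\phi$ of $U$, Bob's expectation becomes
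\[
\frac{\lambda\phi^{-1}\sum_{e:\,u_e\in A}\omega_e\sigma_e}{1-\lambda+\lambda\phi^{-1}\sum_{e:\,u_e\in A}\omega_e}.
\]
Take $\phi=2^{-g}$ with $g<m$. With constant probability exactly one entry of group $g$ falls in $A$, and it contributes $\pm\lambda/m$ to the numerator. The size of this contribution depends neither on $g$ nor on which set Alice chose.

Bob is therefore disturbed by any sharp announcement of fewer than $m$ bits, and disjoint announcements disturb him in nearly independent ways. He could report beforehand how he would react to a few of them, but not to most. To continue the process, we give Alice a list whose entries are possible signals of Bob, then give Bob a list about Alice's enlarged signal, and so on. Each new list is used with a much smaller probability than the previous one, so that it cannot offset the earlier disturbances.

\section{Model}\label{sec:model}

\subsection{Setup}

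An \emph{information structure} is a probability distribution $P$ on $X\times Y\times\{-1,1\}$, where $X$ and $Y$ are finite sets. A state $(x,y,\theta)$ is drawn from the common prior $P$. Alice observes $x$, Bob observes $y$, and the event of interest is $\{\theta=1\}$. Logarithms are to base two.

\subsection{Protocols and agreement}

\paragraph{Protocols.} In an \emph{$r$-message protocol}, Alice sends the odd-numbered messages and Bob the even-numbered ones. Messages may be empty. In particular, a dialogue opened by Bob is covered at the price of one more message. Each message depends on the sender's signal, the sender's private coins and the earlier messages. The \emph{transcript} $\tau$ is the sequence of all $r$ messages, and $\tau_{<i}$ denotes the first $i-1$ of them. The protocol \emph{uses $C$ bits} if it has at most $2^C$ transcripts. The protocol is commonly known and may depend on $P$ in any way.

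We use the standard rectangle property \citep{kushilevitz1997}. Given $(x,y)$, the probability of a transcript, or of an initial part of it, is a function of $x$ times a function of $y$. Consequently, signals that are independent remain independent conditional on any number of messages. In that case a message also leaves the conditional distribution of the listener's signal unchanged.

\paragraph{Agreement.} The final opinions of Alice and Bob are
\[
a(x,\tau)=\E_P[\theta\mid x,\tau],\qquad b(y,\tau)=\E_P[\theta\mid y,\tau].
\]
By the rectangle property, also conditioning on one's own coins would not change these values. The agents \emph{$\varepsilon$-agree} if $|a-b|\leq2\varepsilon$. In words, their posterior probabilities of $\{\theta=1\}$ differ by at most $\varepsilon$. The \emph{success probability} of a protocol is the probability of $\varepsilon$-agreement under $P$.

Public coins may be allowed as well. Some realization of them does at least as well as the average, so we can ignore them in the lower bound.

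\section{Results}\label{sec:results}

We begin with the upper bound. We then construct the hard prior and show that it defeats every short dialogue.

\subsection{Two messages suffice}

\begin{proposition}\label{prop:upper}
Let $\varepsilon,\delta\in(0,1)$. Every information structure has a deterministic two-message protocol with success probability at least $1-\delta$ that uses $O(\delta^{-1}\varepsilon^{-3}\log(2/\varepsilon))$ bits.
\end{proposition}

\begin{proof}
Put $\alpha=\varepsilon/2$. We define functions $M_1,M_2,\dots$ of $x$ recursively. Given $M_1,\dots,M_t$, where $t\geq0$, let
\[
b_t=\E[\theta\mid y,M_1,\dots,M_t],\qquad J_t=\lfloor b_t/\alpha\rfloor.
\]
The variable $J_t$ has $O(1/\varepsilon)$ possible values. Let $M_{t+1}(x)$ list the integers $\lfloor\E[\theta\mid x,J_t=j]/\alpha\rfloor$ for all these values $j$, with the entry $0$ when the conditioning event is null.

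The sequence $(b_t)$ is a martingale in $[-1,1]$. So, with $T=\lceil1/(\delta\varepsilon^2)\rceil$, there is $t<T$ such that $\E(b_{t+1}-b_t)^2\leq1/T$. Fix this $t$. Alice sends $M_1,\dots,M_t$, and Bob replies with $J_t$. This takes the stated number of bits, and the final opinions are $a=\E[\theta\mid x,J_t]$ and $b=b_t$.

Let $\mathcal H$ be the $\sigma$-field generated by $M_1,\dots,M_{t+1}$ and $J_t$. It is contained both in $\sigma(x,J_t)$ and in $\sigma(y,M_1,\dots,M_{t+1})$. Hence
\[
\E[a\mid\mathcal H]=\E[\theta\mid\mathcal H]=\E[b_{t+1}\mid\mathcal H].
\]
Both $\lfloor a/\alpha\rfloor$ and $\lfloor b_t/\alpha\rfloor$ are $\mathcal H$-measurable. Thus each of $a$ and $b_t$ is within $\alpha$ of its conditional expectation, and
\[
|a-b|\leq\varepsilon+\bigl|\E[b_{t+1}-b_t\mid\mathcal H]\bigr|.
\]
By Chebyshev's inequality, the last term exceeds $\varepsilon$ with probability at most $1/(T\varepsilon^2)\leq\delta$.
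\end{proof}

In words, Alice keeps refining her first message with her answers to all of Bob's possible replies, until one more refinement would hardly move him.

\subsection{A prior that resists short dialogues}\label{subsec:prior}

Fix integers $r,C\geq1$ and a number $\eta\in(0,1]$, the target success probability. Set
\begin{gather*}
\beta=\frac{1}{\lceil29r/\eta^2\rceil},\qquad m=\frac{20C}{\beta},\qquad B=\frac{2^C}{\beta},\qquad L=\frac{16m^2}{\beta^3},\qquad N=\frac{32m^3}{\beta^4},\\
\kappa=\frac{\beta}{192mN},\qquad\lambda=\frac{\beta\kappa}{8}=\frac{\beta^6}{49152\,m^4}.
\end{gather*}
Both $m$ and $N$ are integers. We have $B/\kappa=6144\,m^4\,2^C\beta^{-6}$, and so $\log(2B/\kappa)\leq14+C+10\log m$. Since $m\geq580C$, this is at most $m$. Thus
\begin{equation}\label{eq:size}
2^{m-1}\geq B/\kappa.
\end{equation}

\paragraph{Lists.} Let $\nu$ be a distribution with full support on a finite set $W$. A \emph{random list over $(W,\nu)$} has groups $g=0,\dots,m-1$, and group $g$ has $2^g$ entries. Entry $e$ is a pair $(u_e,\sigma_e)$, where $u_e\sim\nu$ and $\sigma_e$ is a fair sign, all independent. An entry of group $g$ has weight $\omega_e=2^{-g}/m$, so the weights sum to one. For a list $T$, a distribution $\pi$ on $W$ and $v\in[-1,1]$, define the \emph{reading}
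\[
R(T;\pi,v)=\sum_e\omega_e(\sigma_e-v)\frac{\pi(u_e)}{\nu(u_e)}.
\]
The next result says that the readings of well-separated distributions are unlikely to be close to prescribed values all at once. For a signed measure or a vector, $\|\cdot\|_1$ denotes the sum of the absolute values of its coordinates.

\begin{proposition}\label{prop:small}
Let $1\leq k\leq m$ and $\alpha>0$. Let $\pi_1,\dots,\pi_k$ be distributions on $W$ with $\pi_j\leq B\nu$ and
\begin{equation}\label{eq:indep}
\Bigl\|\sum_j\xi_j\pi_j\Bigr\|_1\geq\alpha\|\xi\|_1\quad\text{for all }\xi\in\mathbb R^k.
\end{equation}
Then, for all $v_1,\dots,v_k\in[-1,1]$ and $c_1,\dots,c_k\in\mathbb R$, a random list $T$ satisfies
\[
\Pr\bigl(|R(T;\pi_j,v_j)-c_j|\leq\kappa\text{ for all }j\bigr)\leq2\,(24m\kappa/\alpha)^k.
\]
\end{proposition}

\begin{proof}
The function
\[
t\mapsto\kappa\int_{-1/\kappa}^{1/\kappa}(1-\kappa|\xi|)e^{\mathrm i\xi t}\,d\xi=\left(\frac{\sin(t/2\kappa)}{t/2\kappa}\right)^2
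\]
is non-negative, and it is at least $1/2$ for $|t|\leq\kappa$. Multiplying $k$ copies of it and taking expectations, we find that the probability in question is at most
\begin{equation}\label{eq:esseen}
(2\kappa)^k\int_{[-1/\kappa,1/\kappa]^k}|\varphi(\xi)|\,d\xi,
\end{equation}
where $\varphi$ is the joint characteristic function of the $k$ readings.

Fix $\xi$ in this cube and put $z(u)=|\sum_j\xi_j\pi_j(u)|/(m\nu(u))$. By \eqref{eq:size}, $z\leq B/\kappa\leq2^{m-1}$. By \eqref{eq:indep}, $\E_\nu z\geq\alpha\|\xi\|_1/m$.

The function $\varphi$ is a product over the entries. Averaging first over the sign, we see that an entry of group $g$ contributes a factor of modulus at most $\E_\nu|\cos(2^{-g}z)|$. Since $|\cos t|\leq1-t^2/3$ for $|t|\leq1$, and group $g$ has $2^g$ entries,
\[
|\varphi(\xi)|\leq\exp\Bigl(-\frac13\,\E_\nu\sum_{g=0}^{m-1}2^{-g}z^2\,\mathbf 1\{z\leq2^g\}\Bigr).
\]
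When $z\geq1$, the term with $g=\lceil\log z\rceil$ is at least $z/2$. So the sum is always at least $(z-1)/2$, and
\[
|\varphi(\xi)|\leq e^{1/6}\exp\bigl(-\alpha\|\xi\|_1/(6m)\bigr).
\]
The right-hand side has integral $e^{1/6}(12m/\alpha)^k$ over $\mathbb R^k$. Substituting in \eqref{eq:esseen} completes the proof.
\end{proof}

\paragraph{Signals.} There are levels $1,\dots,r+1$. Alice \emph{owns} the odd levels and Bob the even ones. Thus, for $i\leq r$, message $i$ is sent by the owner of level $i$.

Let $w_{-1}$ and $w_0$ be constants. For $i\geq1$, let $T_i$ be a random list over $(W_{i-1},\nu_{i-1})$, independent of the earlier lists, and put
\[
w_i=(w_{i-2},T_i).
\]
Here $W_i$ is the finite set of possible values of $w_i$, and $\nu_i$ is its distribution. We call $w_i$ the \emph{record} at level $i$. In words, a record collects its owner's lists up to that level, and each list is a sample of possible records of the other agent.

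Alice's signal is $x=(T_1,T_3,\dots)$ and Bob's is $y=(T_2,T_4,\dots)$, up to level $r+1$. Let $Q$ be the distribution under which all lists are independent and $\theta$ is an independent fair sign.

\paragraph{The prior.} For each level $i$, define a distribution $P_i$ as follows. Draw the signal of the owner of level $i$ as under $Q$, and select an entry $e$ of $T_i$ with probability $\omega_e$. Set $\theta=\sigma_e$. Draw the other agent's signal as under $Q$, conditional on $w_{i-1}=u_e$. The common prior is
\begin{equation}\label{eq:prior}
P=(1-\Gamma)Q+\sum_{i=1}^{r+1}\lambda^iP_i,\qquad\Gamma=\sum_{i=1}^{r+1}\lambda^i\leq2\lambda.
\end{equation}
We will need the functions
\[
d_i(x,y)=\sum_e\omega_e\frac{\mathbf 1\{w_{i-1}=u_e\}}{\nu_{i-1}(u_e)},\qquad s_i(x,y)=\sum_e\omega_e\sigma_e\frac{\mathbf 1\{w_{i-1}=u_e\}}{\nu_{i-1}(u_e)},
\]
where the sums run over the entries of $T_i$. By construction, $d_i=P_i(x,y)/Q(x,y)$ and $s_i=d_i\,\E_{P_i}[\theta\mid x,y]$. In particular, $|s_i|\leq d_i$ and $\E_Qd_i=1$. Both functions depend only on $T_i$ and $w_{i-1}$.

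\subsection{Dialogues leading to agreement}

Throughout this subsection, suppose that
\begin{equation}\label{eq:eps}
\varepsilon\leq\lambda^{r+2},
\end{equation}
and that some $r$-message protocol using $C$ bits has success probability at least $\eta$ under the prior \eqref{eq:prior}. We will derive a contradiction.

The opinions $a$ and $b$ are always those computed under $P$. However, we study what happens when the same protocol is run on signals drawn from $Q$, since these signals remain independent at every stage. We consider only transcripts of positive probability.

We first show that agreement places a separate constraint on each list.

\begin{proposition}\label{prop:windows}
There are numbers $v(\tau)\in[-1,1]$, real-valued functions $c_i$ and an event $S$ with $Q(S)\geq\eta^2/4$ such that, for every level $i$, the sets
\[
A_i(\tau)=\Bigl\{(w_{i-2},T_i)\in W_i:\ \bigl|R\bigl(T_i;Q(w_{i-1}=\cdot\mid\tau),v(\tau)\bigr)-c_i(w_{i-2},\tau)\bigr|\leq\kappa\Bigr\}
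\]
satisfy $Q\bigl(S\cap\{w_i\notin A_i(\tau)\}\bigr)\leq\beta$.
\end{proposition}

\begin{proof}
By \eqref{eq:prior}, the event $\{|a-b|\leq2\varepsilon\}$ has $Q$-probability at least $\eta-\Gamma\geq\eta/2$. Let $\eta_\tau$ be its $Q$-probability conditional on $\tau$.

Given $\tau$, draw $x,x'$ and $y$ independently from their conditional distributions under $Q$. By the Cauchy--Schwarz inequality, both $a(x,\tau)$ and $a(x',\tau)$ are within $2\varepsilon$ of $b(y,\tau)$ with probability at least $\eta_\tau^2$. Fix a value of $x'$ for which this bound holds, and put $v(\tau)=a(x',\tau)$. Then
\[
S=\{|a-v(\tau)|\leq4\varepsilon\text{ and }|b-v(\tau)|\leq4\varepsilon\}
\]
satisfies $Q(S)\geq\E_Q\eta_\tau^2\geq\eta^2/4$.

Now fix a level $i$. We treat the case where Alice owns it; the other case is symmetric. Write $v=v(\tau)$ and define, for every $x$,
\[
\bar d_j(x,\tau)=\sum_yQ(y\mid\tau)\,d_j(x,y),\qquad\bar s_j(x,\tau)=\sum_yQ(y\mid\tau)\,s_j(x,y).
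\]
As $x$ and $y$ are $Q$-independent given $\tau$, we have $\E_Q\bar d_j=1$. Bayes' rule and the rectangle property give
\[
a=\frac{\sum_j\lambda^j\bar s_j}{\Delta},\qquad\text{where}\quad\Delta=1-\Gamma+\sum_j\lambda^j\bar d_j\quad\text{and}\quad\E_Q\Delta=1.
\]
Put $F_i=\sum_{j\leq i}\lambda^j(\bar s_j-v\bar d_j)-v(1-\Gamma)$. Then
\[
F_i=(a-v)\Delta-\sum_{j>i}\lambda^j(\bar s_j-v\bar d_j).
\]
On $S$, therefore, $|F_i|\leq4\varepsilon\Delta+2\sum_{j>i}\lambda^j\bar d_j$. By \eqref{eq:eps}, this upper bound has $Q$-expectation at most $8\lambda^{i+1}=\beta\kappa\lambda^i$. Markov's inequality yields
\[
Q\bigl(S\cap\{|F_i|>\kappa\lambda^i\}\bigr)\leq\beta.
\]

It remains to identify $F_i$. Its term with $j=i$ is $\lambda^iR(T_i;Q(w_{i-1}=\cdot\mid\tau),v)$. A term with $j<i$ depends on $x$ only through $T_j$ if Alice owns level $j$, and only through $w_{j-1}$ if Bob does. In both cases it is a function of $(w_{i-2},\tau)$. Hence $|F_i|\leq\kappa\lambda^i$ is a condition of the form $w_i\in A_i(\tau)$.
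\end{proof}

Next, we measure how much is disclosed about level $i$ from message $i$ onward. Define
\[
\rho_i=\frac{Q(w_i\mid\tau)}{Q(w_i\mid\tau_{<i})},\qquad H_i=\{\rho_i\geq L\}.
\]
In words, $H_i$ occurs when the part of the dialogue that starts with message $i$ makes the true record $w_i$ at least $L$ times more likely. The following proposition is the core of the argument. It says that, when agreement is reached, a disclosure at one level must be followed by a disclosure at the next.

\begin{proposition}\label{prop:step}
We have $Q(S\setminus H_1)\leq2\beta$ and, for $1\leq i\leq r$,
\[
Q(S\setminus H_{i+1})\leq Q(S\setminus H_i)+5\beta.
\]
\end{proposition}

\begin{proof}
The set $W_0$ is a single point. So Proposition \ref{prop:small}, with $k=\alpha=1$, gives $\nu_1(A_1(\tau))\leq48m\kappa$ for every $\tau$. Since $Q(w_1,\tau)=\rho_1\,\nu_1(w_1)Q(\tau)$, we obtain
\[
Q\bigl(w_1\in A_1(\tau),\ \rho_1<L\bigr)\leq48m\kappa L=\frac{\beta L}{4N}\leq\beta.
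\]
Together with Proposition \ref{prop:windows}, this proves the first claim.

For the second claim, fix $i$ and write $w=w_i$, $w'=w_{i+1}$ and $A(\tau)=A_{i+1}(\tau)$. Call a transcript \emph{regular} if
\[
Q(\tau)\geq1/B\quad\text{and}\quad Q(H_i\mid\tau)\geq\beta.
\]
There are at most $2^C$ transcripts, so those violating the first condition have total probability at most $\beta$. The probability that $H_i$ occurs and $\tau$ violates the second condition is also at most $\beta$. Hence
\[
Q\bigl(S\cap\{\tau\text{ is not regular}\}\bigr)\leq Q(S\setminus H_i)+2\beta.
\]
In view of Proposition \ref{prop:windows}, it is enough to prove that, for every value $h$ of $\tau_{<i}$,
\begin{equation}\label{eq:goal}
Q\bigl(\tau\text{ is regular},\ w'\in A(\tau),\ \rho_{i+1}<L\bigm|h\bigr)\leq2\beta.
\end{equation}

We may assume that $h$ has a regular continuation, so that $Q(h)\geq1/B$. Let $\pi$ and $\pi'$ be the distributions of $w$ and $w'$ given $h$, and let $\pi_\tau$ be the distribution of $w$ given a continuation $\tau$ of $h$. Then $\pi'\leq B\nu_{i+1}$, and $\pi_\tau\leq B\nu_i$ for regular $\tau$. Message $i$ is not sent by the agent who holds $w'$, so it leaves the distribution of $w'$ unchanged. Consequently,
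\begin{equation}\label{eq:change}
Q(w',\tau\mid h)=\rho_{i+1}\,\pi'(w')\,Q(\tau\mid h).
\end{equation}
We prove \eqref{eq:goal} in three steps.

\medskip
\noindent\emph{Step 1: separated transcripts.} For a regular continuation $\tau$ of $h$, define two subsets of $W_i$:
\[
K_\tau=\{u:\pi_\tau(u)\geq L\pi(u)\},\qquad E_\tau=\Bigl\{u:\pi_\tau(u)\geq\frac{\beta L}{4m}\,\pi(u)\Bigr\}.
\]
Then $K_\tau\subseteq E_\tau$ and
\begin{equation}\label{eq:sets}
\pi_\tau(K_\tau)\geq\beta,\qquad\pi(K_\tau)\leq\frac1L,\qquad\pi(E_\tau)\leq\frac{4m}{\beta L}=\frac{\beta^2}{4m}.
\end{equation}
Call a sequence $\tau_1,\dots,\tau_m$ of regular continuations \emph{separated} if
\[
\pi_{\tau_j}\bigl(E_{\tau_1}\cup\dots\cup E_{\tau_{j-1}}\bigr)\leq\beta/4\quad\text{for every }j.
\]
For such a sequence, the sets $G_j=K_{\tau_j}\setminus\bigcup_{l<j}E_{\tau_l}$ are pairwise disjoint, and
\[
\pi_{\tau_j}(G_j)\geq\frac{3\beta}{4},\qquad\sum_{l<j}\pi_{\tau_j}(G_l)\leq\frac\beta4.
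\]
For $l>j$, the set $G_l$ lies in $K_{\tau_l}$ and avoids $E_{\tau_j}$. Thus $\pi_{\tau_j}(G_l)\leq\frac{\beta L}{4m}\pi(K_{\tau_l})\leq\frac{\beta}{4m}$, and these terms also sum to at most $\beta/4$. It follows that
\[
\Bigl\|\sum_j\xi_j\pi_{\tau_j}\Bigr\|_1\geq\sum_j|\xi_j|\Bigl(\pi_{\tau_j}(G_j)-\sum_{l\neq j}\pi_{\tau_j}(G_l)\Bigr)\geq\frac\beta4\|\xi\|_1.
\]
Under $\nu_{i+1}$, the list $T_{i+1}$ is independent of $w_{i-1}$. We can therefore condition on $w_{i-1}$ and apply Proposition \ref{prop:small} with $k=m$ and $\alpha=\beta/4$. Using $\pi'\leq B\nu_{i+1}$, we conclude that every separated sequence satisfies
\begin{equation}\label{eq:joint}
\pi'\bigl(A(\tau_1)\cap\dots\cap A(\tau_m)\bigr)\leq2B\,(96m\kappa/\beta)^m=2B\,(2N)^{-m}.
\end{equation}

\medskip
\noindent\emph{Step 2: what a record can anticipate is confined to a small set.} Draw $w'\sim\pi'$ and $\tau_1,\dots,\tau_N\sim Q(\cdot\mid h)$, all independently. Go through the transcripts in order and retain some of them, as follows. Let $E^t$ be the union of the sets $E_{\tau_l}$ over the transcripts retained before time $t$. Say that $t$ is \emph{eligible} if
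\[
\tau_t\text{ is regular},\qquad w'\in A(\tau_t),\qquad\pi_{\tau_t}(E^t)\leq\beta/4.
\]
Retain $\tau_t$ if $t$ is eligible and fewer than $m$ transcripts have been retained so far.

If $m$ transcripts are retained, they form a separated sequence, and $w'$ belongs to all the corresponding sets $A(\tau_t)$. For fixed $\tau_1,\dots,\tau_N$ there are at most $N^m$ subsequences of length $m$. So, by \eqref{eq:joint} and \eqref{eq:size}, this happens with probability at most $2B\,2^{-m}\leq\kappa\leq1/N$. If it does not happen, fewer than $m$ times are eligible. The expected number of eligible times is therefore at most $m+1\leq2m$.

Hence there are a time $t$ and values of $\tau_1,\dots,\tau_{t-1}$ given which $t$ is eligible with probability at most $2m/N$. With these values fixed, $E^t$ is a function of $w'$ alone, which we denote by $E(w')$. It is a union of at most $m$ sets $E_\tau$, so \eqref{eq:sets} gives
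\begin{equation}\label{eq:E}
\pi(E(w'))\leq\beta^2/4\quad\text{for every }w'.
\end{equation}
Moreover, for \emph{independent} $w'\sim\pi'$ and $\tau\sim Q(\cdot\mid h)$,
\begin{equation}\label{eq:decoupled}
\Pr\bigl(\tau\text{ is regular},\ w'\in A(\tau),\ \pi_\tau(E(w'))\leq\beta/4\bigr)\leq2m/N.
\end{equation}

\medskip
\noindent\emph{Step 3: the actual dialogue.} We return to the joint distribution of $(w,w',\tau)$ given $h$. By \eqref{eq:change}, the event in \eqref{eq:decoupled} occurs together with $\rho_{i+1}<L$ with probability at most $2mL/N=\beta$.

The records $w$ and $w'$ belong to different agents. They are thus independent given $\tau$, and also independent given $h$. These two facts and \eqref{eq:E} imply, in that order,
\[
\E_Q\bigl[\pi_\tau(E(w'))\bigm|h\bigr]=Q\bigl(w\in E(w')\bigm|h\bigr)\leq\beta^2/4.
\]
By Markov's inequality, $\pi_\tau(E(w'))>\beta/4$ with conditional probability at most $\beta$. Adding the two bounds gives \eqref{eq:goal}.
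\end{proof}

There is one more level than there are messages. This observation yields the main result.

\begin{theorem*}
Let $r\geq1$, $\varepsilon\in(0,1)$ and $\eta\in(0,1]$. Let $C$ be a positive integer with
\[
C\leq10^{-7}\,\eta^5\,r^{-5/2}\,\varepsilon^{-1/(4r+8)}.
\]
Then there is a finite information structure in which every $r$-message protocol using $C$ bits leads to $\varepsilon$-agreement with probability less than $\eta$.
\end{theorem*}

\begin{proof}
Take the prior \eqref{eq:prior}. Since $m=20C/\beta$ and $1/\beta\leq30r/\eta^2$,
\[
\lambda^{-1/4}\leq300\,C\beta^{-5/2}\leq10^7\,C\,r^{5/2}\eta^{-5}\leq\varepsilon^{-1/(4r+8)}.
\]
So \eqref{eq:eps} holds. Suppose that some protocol has success probability at least $\eta$, and let $S$ be the event in Proposition \ref{prop:windows}. As $\tau_{<r+1}$ is the entire transcript, $\rho_{r+1}=1<L$, and $H_{r+1}$ never occurs. Proposition \ref{prop:step} then gives
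\[
\frac{\eta^2}{4}\leq Q(S)=Q(S\setminus H_{r+1})\leq(5r+2)\beta\leq\frac{7\eta^2}{29},
\]
which is a contradiction.
\end{proof}

\begin{corollary*}
Fix a success probability $\eta\in(0,1)$ and let $\varepsilon\to0$.
\begin{enumerate}
\item[a)] For each fixed $r\geq2$, the least number of bits that suffices for $r$-message protocols in every information structure is $\Omega(\varepsilon^{-1/(4r+8)})$ and $O(\varepsilon^{-3}\log(1/\varepsilon))$.
\item[b)] If $(\log(1/\varepsilon))^{O(1)}$ bits and $r(\varepsilon)$ messages suffice in every information structure, then $r(\varepsilon)=\Omega(\log(1/\varepsilon)/\log\log(1/\varepsilon))$.
\end{enumerate}
\end{corollary*}

\begin{proof}
Part a) combines the Theorem with Proposition \ref{prop:upper}. For part b), we may assume $r\leq\log(1/\varepsilon)$. If $C\geq1$ bits suffice, the Theorem implies
\[
(4r+8)\log\bigl(10^7\eta^{-5}r^{5/2}C\bigr)>\log(1/\varepsilon),
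\]
and the logarithm on the left is $O(\log\log(1/\varepsilon))$.
\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{Related literature}

The study of agreement goes back to \cite{aumann1976}, and that of dialogues to \cite{geanakoplos1982}. The closest paper is \cite{aaronson2005}, from which we take the model and the question. Besides the two bounds recalled in the Introduction, he shows that the particular protocol of announcing expectations can need almost $\varepsilon^{-2}$ bits, and that another protocol does better on his example. Our lower bound limits the number of messages but places no restriction on their content. The martingale estimate in Proposition \ref{prop:upper} is his. We apply it to successive refinements of a single message, instead of to successive turns.

Later work has mostly taken other directions. \cite{frongillo2021} give conditions under which agreement implies accuracy. \cite{collina2024} replace Bayesian updating with tractable calibration conditions. \cite{bedaywi2026} show that lasting agreement on an action can take many steps even in games that admit short protocols.

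The overall shape of our proof, with one level removed per message, is that of the pointer-chasing bounds of \cite{nisan1993} and the round elimination of \cite{miltersen1998}. Those arguments rely on the agents having to compute a prescribed output. Here no output is prescribed, and Proposition \ref{prop:windows} takes its place. Inequality \eqref{eq:esseen} is the Fourier bound on concentration due to \cite{esseen1966}. A random list behaves like a truncated Cauchy random measure, and the use of Cauchy variables to detect $\ell_1$ distance is familiar from \cite{indyk2006}.

\subsection{Unrestricted interaction}

The levels of our prior operate at geometrically decreasing scales. This is what separates one agreement condition into $r+1$ conditions in Proposition \ref{prop:windows}. It also means that only $O(\log(1/\varepsilon)/\log C)$ levels fit above the precision $\varepsilon$. The method therefore cannot give a polynomial bound against protocols with arbitrarily many messages. We do not know whether such a bound holds, or whether $r$ messages and $\varepsilon^{-O(1/r)}$ bits always suffice. We have not tried to optimize the exponents in the Corollary.

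\subsection{Correlation and the size of the state space}

The prior \eqref{eq:prior} is within total variation distance $2\lambda$ of one under which the signals are independent and say nothing about $\theta$. The rare correlated events are nevertheless what drives the proof, and we make no claim about independent signals. The state space is finite but very large, since each agent's signal lists many possible records of the other. This is allowed in Aaronson's problem, where the bounds must be independent of the number of states. Whether a comparable tradeoff holds for signals of polynomial length is a further question.

\end{document}
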